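\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\cc}{{\mathcal{C}}}
\newcommand{\FF}{{\mathcal{F}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bdy}{{\partial}}
\renewcommand{\setminus}{{\smallsetminus}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title[Surface bundles and Heegaard splittings]{Surface Bundles and
Heegaard Splittings: the Sharp Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachman and Schleimer showed that when a surface bundle over the
circle has a strongly irreducible Heegaard splitting of genus $g$, its
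monodromy has translation distance at most $2g-2$ in the curve
complex.  We lower this to $2g-4$ for all $g \geq 3$, and show that
$2g-4$ is attained for every such $g$ and every fibre genus.  It
follows exactly how large the translation distance must be to force
the standard splitting to have minimal genus, or to be the only
splitting of minimal genus.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines how far the monodromy of a surface bundle can
translate the curve complex, given the genus of a strongly irreducible
Heegaard splitting of the bundle.

Let $F$ be a closed, connected, orientable surface of genus $h \geq 2$
and let $\varphi$ be an orientation-preserving diffeomorphism of $F$.
Write $M(\varphi)$ for the mapping torus and $d_\cc(\varphi)$ for the
translation distance.  (Definitions are in Section~\ref{Background}.)
D.~Bachman and S.~Schleimer~\cite{BS} proved that every strongly
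irreducible splitting $H$ of $M(\varphi)$ satisfies
$d_\cc(\varphi) \leq -\chi(H)$.  In genus two this is the best
possible, by an example of Schleimer (see Remark~\ref{GenusTwo}).  In
every other genus it is not:

\vspace{2mm}
\noindent
{\bf Theorem~\ref{Upper}.}
{\em If $H \subset M(\varphi)$ is a strongly irreducible Heegaard
splitting of genus at least three then
$$d_\cc(\varphi) \leq -\chi(H) - 2.$$}

One might hope for a smaller coefficient, or for a further gain when
the genus of the fibre is large.  Our second theorem rules out both.

\vspace{2mm}
\noindent
{\bf Theorem~\ref{Sharp}.}
{\em For all $h \geq 2$ and $g \geq 3$ there is a pseudo-Anosov map
$\varphi$ of the surface of genus $h$ such that $M(\varphi)$ has a
strongly irreducible splitting of genus $g$ and
$d_\cc(\varphi) = 2g-4$.}
\vspace{2mm}

So, for every $g \geq 2$ and $h \geq 2$, the largest possible
translation distance is exactly $\max\{2, 2g-4\}$.  Bachman and
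Schleimer deduce from their theorem that the standard splitting, of
genus $2h+1$, is the only one of minimal genus when
$d_\cc(\varphi) > 4h$.  Here we obtain the exact thresholds.

\vspace{2mm}
\noindent
{\bf Corollary~\ref{Thresholds}.}
{\em If $d_\cc(\varphi) \geq 4h-3$ then the standard splitting has
minimal genus.  If $d_\cc(\varphi) \geq 4h-1$ then it is the only
splitting of minimal genus.  For no $h$ can either number be lowered.}
\vspace{2mm}

The theorem of~\cite{BS} has been developed in several directions.
J.~Johnson~\cite{Johnson} classified the bundles with splittings of
genus two.  I.~Biringer and J.~Souto~\cite{BiringerSouto} showed that
$\pi_1(M(\varphi))$ has rank $2h+1$ when $d_\cc(\varphi)$ is large in
terms of $h$.  A.~Stas~\cite{Stas} and M.~Cengiz~\cite{Cengiz} proved
analogues for fibres with boundary.  For closed fibres we know of no
earlier improvement of the inequality, and of no earlier examples
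showing that its coefficient is correct.

The proof of Theorem~\ref{Upper} starts from the position for $H$
which Bachman and Schleimer extract from the Rubinstein--Scharlemann
graphic~\cite{RS}.  In that position each essential saddle of $H$
contributes one step to a path in the curve complex.  We use the disks
in the handlebodies to show that the path always has a shortcut.  For
Theorem~\ref{Sharp} we work backwards: we draw a graphic first and
build the bundle around it.  The construction starts from the periodic
map used in~\cite{Johnson}.  It then reglues along subsurfaces common
to a fibre and a splitting surface, as is done along curves
in~\cite{BS} and~\cite{Johnson}.  We compute the translation distance
by a familiar method, using a sequence of large subsurface
projections; compare J.~Mangahas~\cite{Mangahas} and
Y.~Watanabe~\cite{Watanabe}.

Section~\ref{Background} collects definitions and the results we
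quote.  The corollaries are derived in Section~\ref{MainTheorem}.
Section~\ref{Intersections} simplifies the intersection of a splitting
with the fibres, and Section~\ref{ProvingUpper} proves
Theorem~\ref{Upper}.  The examples are built in Section~\ref{Examples}.
Section~\ref{ProvingSharp} proves Theorem~\ref{Sharp} and closes with
a remark on incompressible surfaces and two questions.

\section{Background material}
\label{Background}

\subsection{The curve complex}

A {\em curve} in $F$ is an essential simple closed curve, usually
taken up to isotopy.  Curves are the vertices of the curve complex
$\cc(F)$, and disjoint curves span an edge.  Let $d_\cc$ be the path
metric on the one-skeleton.

\begin{define}
The {\em translation distance} $d_\cc(\varphi)$ is the minimum of
$d_\cc(\gamma, \varphi(\gamma))$ over all curves $\gamma$.
\end{define}

Let $R \subset F$ be a proper connected subsurface with essential
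boundary, other than an annulus or a pair of pants.  A multicurve $c$
{\em misses} $R$ if it can be isotoped off $R$.  Otherwise it
{\em cuts} $R$, and the components of $c \cap R$, taken in minimal
position, are vertices of the arc and curve graph of $R$.  If $c$ and
$c'$ both cut $R$, let $d_R(c,c')$ be the diameter of the set of
vertices that they determine together.  The same notation applies to
essential arcs in a subsurface $Z \supset R$ with
$\bdy Z \subset \bdy R$.  Every such arc cuts $R$.  Two subsurfaces
{\em overlap} if the boundary of each cuts the other.

There is a constant $C \geq 2$, depending only on $F$, with the
following properties.  In each, $c$ and $c'$ cut $R$.
\begin{itemize}
\item[(P1)] If $c$ and $c'$ meet at most twice then
$d_R(c,c') \leq C$.
\item[(P2)] If $R'$ overlaps $R$, if $c$ cuts $R'$, and if
$d_R(c, \bdy R') > C$, then $d_{R'}(c, \bdy R) \leq C$.
\item[(P3)] If $c$ and $c'$ are curves with $d_R(c,c') > C$, then
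every geodesic from $c$ to $c'$ in $\cc(F)$ has a vertex missing $R$.
\item[(P4)] If $f$ is supported in $R$ and is pseudo-Anosov there,
then $d_R(c, f^r(c'))$ tends to infinity with $r$.
\end{itemize}
The first is elementary.  The others are J.~Behrstock's
inequality~\cite[Theorem~4.3]{Behrstock} and two results of H.~Masur
and Y.~Minsky, \cite[Theorem~3.1]{MM2} and
\cite[Proposition~4.6]{MM1}.

\subsection{Surface bundles and their splittings}

Let $M(\varphi)$ be the quotient of $F \times \RR$ by
$(x, \theta) \sim (\varphi(x), \theta+1)$, and let
$\pi : M(\varphi) \to \RR/\ZZ$ be the bundle map.  This manifold is
irreducible and has Heegaard genus at least two.

A {\em Heegaard splitting} is a surface $H$ dividing $M(\varphi)$ into
handlebodies $V$ and $W$.  It is {\em strongly irreducible} if every
essential disk in $V$ meets every essential disk in $W$, and
{\em weakly reducible} otherwise.  No fibre can be isotoped off $H$,
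because a handlebody has free fundamental group.

Joining two fibres by a vertical tube in each complementary region
gives the {\em standard splitting}.  It has genus $2h+1$ and is weakly
reducible.  Its stabilizations are also called {\em standard}.  We
quote two facts from~\cite{BS}.  The first is Theorem~3.1 there.  The
second is established in the proof of Corollary~3.2 there,
using~\cite{CassonGordon} and~\cite{ST}.

\begin{theorem}
\label{Quoted}
\mbox{}
\begin{enumerate}
\item If $G \subset M(\varphi)$ is a closed, connected, orientable,
incompressible surface not isotopic to a fibre, then
$d_\cc(\varphi) \leq \max\{1, -\chi(G)\}$.
\item An irreducible, weakly reducible splitting $H$ of $M(\varphi)$
compresses to a nonempty incompressible surface $G$, without spheres,
having $-\chi(G) < -\chi(H)$.  If all components of $G$ are isotopic
to fibres then $H$ is standard.
\end{enumerate}
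\end{theorem}

\subsection{Staircases}

\begin{define}
A {\em staircase} is a sequence $(Z_i)_{i \in \ZZ}$ of compact
subsurfaces of $F$ such that, of any two consecutive terms, one lies
in the interior of the other, and such that $Z_{i+r} = \varphi(Z_i)$
for some fixed $r > 0$.
\end{define}

Choose increasing numbers $\theta_i$ with
$\theta_{i+r} = \theta_i + 1$.  The union of the sets
$Z_i \times [\theta_i, \theta_{i+1}]$ descends to a submanifold $V$ of
$M(\varphi)$.  Its boundary consists of vertical annuli and of
horizontal {\em faces}, one for each step from $Z_i$ to $Z_{i+1}$.
The complement of $V$ is given by the staircase of complementary
subsurfaces.  If three consecutive terms increase, or decrease, then
deleting the middle one changes $V$ by an isotopy.

A term is a {\em peak} if it contains both of its neighbors and a
{\em valley} if it lies in both.  The staircase is {\em alternating}
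if every term is a peak or a valley.  It is {\em essential} if every
$\bdy Z_i$ is nonempty and consists of essential curves.

Suppose that the staircase is essential and alternating.  For each
valley, a horizontal copy of it halfway along its interval is an
incompressible surface in $V$, called a {\em door}.  The doors cut $V$
into {\em blocks}.  The block of a peak $Z$, with neighbors $Z_-$ and
$Z_+$, is a copy of $Z \times I$ in which the doors appear as
$Z_- \times \{0\}$ and $Z_+ \times \{1\}$.

Given an essential disk $D \subset V$, an isotopy fixing $\bdy D$
removes all closed curves of intersection with the doors.  A {\em tip}
of $D$ is then an outermost subdisk cut off by the doors, or is $D$
itself if $D$ misses them.  A tip lies in one block and meets the
doors in at most one arc.

\section{Main theorem and corollaries}
\label{MainTheorem}

Theorem~\ref{Upper} says that a strongly irreducible splitting of
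genus $g \geq 3$ forces $d_\cc(\varphi) \leq 2g-4$.  Here we assume
this and Theorem~\ref{Sharp}, and draw the consequences.

\begin{corollary}
\label{Standard}
Suppose that $d_\cc(\varphi) \geq 3$.  Every Heegaard splitting of
$M(\varphi)$ of genus $g$, with $2g-4 < d_\cc(\varphi)$, is standard.
\end{corollary}

\begin{proof}
We follow~\cite[Corollary~3.2]{BS} and induct on $g$.  The splitting
is weakly reducible, by Theorem~\ref{Upper} if $g \geq 3$ and
by~\cite[Theorem~6.1]{BS} if $g = 2$.  If it is reducible then it is
stabilized~\cite{Wald1}, and induction applies.  If not, take $G$ as
in Theorem~\ref{Quoted}(2).  By parity each component $G'$ of $G$ has
$-\chi(G') \leq 2g-4 < d_\cc(\varphi)$.  So $G'$ is isotopic to a
fibre, by Theorem~\ref{Quoted}(1), and the splitting is standard.
\end{proof}

\begin{corollary}
\label{LeastGenus}
Fix $h \geq 2$ and $d \geq 3$.  The least Heegaard genus of a bundle
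with fibre genus $h$ and translation distance at least $d$ is exactly
$$\min \left\{ 2h+1, \ \lceil d/2 \rceil + 2 \right\}.$$
\end{corollary}

\begin{proof}
Corollary~\ref{Standard} gives the lower bound.  The bundle provided
by Theorem~\ref{Sharp}, for $g = \lceil d/2 \rceil + 2$, has
splittings of genus $g$ and of genus $2h+1$.
\end{proof}

\begin{corollary}
\label{Thresholds}
If $d_\cc(\varphi) \geq 4h-3$ then the standard splitting has minimal
genus.  If $d_\cc(\varphi) \geq 4h-1$ then it is the only splitting of
minimal genus.  For no $h$ can either number be lowered.
\end{corollary}

\begin{proof}
For the first two statements apply Corollary~\ref{Standard} with
$g \leq 2h$ and $g \leq 2h+1$ respectively.  For the last apply
Theorem~\ref{Sharp} with $g = 2h$ and $g = 2h+1$, recalling that the
standard splitting is weakly reducible.
\end{proof}

\section{Analyzing intersections}
\label{Intersections}

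Fix a strongly irreducible splitting $H \subset M(\varphi)$, with
handlebodies $V$ and $W$.  The following is what the analysis of the
graphic in~\cite[Sections~6.3 and~6.4]{BS} provides.

\begin{theorem}
\label{Position}
After an isotopy, $\pi|H$ is Morse and every curve of transverse
intersection of $H$ with a fibre is essential in both surfaces or
inessential in both.  Moreover, one of the following holds.
\begin{itemize}
\item[(a)] The critical values of $\pi|H$ are distinct.
\item[(b)] They are distinct, except that two saddles lie on a single
component of a level set.  A foliated neighborhood $P \subset H$ of
this component is a four-holed sphere with essential boundary.  It
contains the boundaries of essential disks in both $V$ and $W$.
\end{itemize}
\end{theorem}

Let $\FF$ be a finite union of fibres, meeting $H$ transversely in
curves essential in $\FF$.  It cuts $M(\varphi)$ into copies of
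$F \times I$, called {\em slabs}, and cuts $H$ into {\em pieces}.  No
piece is a disk.  The {\em weight} of a slab is minus the Euler
characteristic of the part of $H$ inside it.  So the weights are
nonnegative and add up to $-\chi(H)$.

\begin{lemma}
\label{Slabs}
After an isotopy of $H$ there is such an $\FF$, with no two slabs of
positive weight adjacent, for which one of the following holds.
\begin{itemize}
\item[(a)] Every slab has weight at most one.
\item[(b)] One slab has weight two and contains essential disks for
both $V$ and $W$.  The others have weight at most one.  In a slab of
weight one, the curves of $H$ in the bottom are disjoint, up to
isotopy in $F$, from those in the top.
\end{itemize}
\end{lemma}

\begin{proof}
Position $H$ as in Theorem~\ref{Position} and take two fibres between
each pair of consecutive critical values.  Inessential curves of
intersection are inessential in both surfaces, so the usual innermost
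disk isotopies remove them without moving the essential curves.  Each
new piece is an old piece with its inessential boundary curves capped
off by disks, and it lies in the same slab.

Thus a slab of weight one contained a single saddle, which gives the
statement about disjointness.  In case~(b) the surface $P$ survives as
a piece.  The two disks with boundary in $P$ can be made disjoint from
$\FF$, since $\FF \cap V$ and $\FF \cap W$ are incompressible.
\end{proof}

We use standard facts about $F \times I$; see~\cite[Section~3]{Wald2}.
An incompressible surface with all of its boundary in one end is
parallel into that end.  An incompressible, boundary-incompressible
surface, all of whose components have essential boundary, is isotopic
to a union of vertical annuli.  Call an annulus {\em folded} if both
of its boundary curves lie in the same end.

Call a step of a staircase a {\em band} if, up to collars, the larger
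term is obtained from the smaller by attaching one band.  Call it a
{\em cap} if, up to collars, the two terms or their complements differ
by one whole component, of Euler characteristic $-1$.

\begin{lemma}
\label{NormalForm}
In case~{\rm (a)} of Lemma~\ref{Slabs}, the handlebody $V$ is isotopic
to one given by an essential staircase with $-\chi(H)$ steps in each
period.  Every step is a band or a cap.
\end{lemma}

\begin{proof}
Keep $\FF$ fixed.  Among positions of $H$ with essential intersections
and all weights at most one, choose one minimizing $|H \cap \FF|$.
Each piece has Euler characteristic $0$ or $-1$.  It is
incompressible, as a compression would produce a disk with essential
boundary.

A folded annulus would cut off a solid torus, and any piece inside
that would be another folded annulus.  Pushing an innermost one across
$\FF$ would reduce $|H \cap \FF|$ without changing any weight.  So all
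annular pieces join the two ends of their slabs.  In particular $H$
may be made vertical in the slabs of weight zero.

Consider a slab of weight one, and let $P'$ be its non-annular piece.
If $\bdy P'$ lies in one end then $P'$ is parallel into that end, and
the parallelism contains no other piece.  This gives a cap.  Otherwise
$P'$ is a pair of pants, with a boundary curve $\alpha$ in one end and
$\beta$, $\gamma$ in the other.  It has a boundary compression missing
the other pieces.

If the arc of this compression joins $\alpha$ to itself, or $\beta$ to
$\gamma$, then the compressed surface consists of annuli which may be
made vertical.  This gives a band.  Suppose instead that the arc joins
$\beta$ (say) to itself.  The compression then turns $P'$ into a
spanning annulus and a folded annulus.  The band which restores $P'$
lies outside the solid torus cut off by the folded annulus.  So a
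meridian disk of this solid torus is a boundary compression of $P'$
along an arc from $\beta$ to $\gamma$, and we are in the previous
situation.

Finally every fibre of $\FF$ meets $H$, so the staircase is essential.
\end{proof}

\section{Proof of the main theorem}
\label{ProvingUpper}

\begin{theorem}
\label{Upper}
If $H \subset M(\varphi)$ is a strongly irreducible Heegaard splitting
of genus at least three then $d_\cc(\varphi) \leq -\chi(H) - 2$.
\end{theorem}

Set $N = -\chi(H)$, so $N$ is even and $N \geq 4$.  We treat the two
cases of Lemma~\ref{Slabs} in reverse order.

\subsection{A slab of weight two}

In case~(b) there are $N-2$ slabs of weight one.  Their complement
consists of $N-2$ copies of $F \times I$, which we call {\em gaps}.
The next claim extends~\cite[Lemma~4.2]{BS} to the gap containing the
slab of weight two.

\begin{claim}
In every gap $J$, some curve of $H$ in the bottom is isotopic through
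$J$ to a curve of $H$ in the top.
\end{claim}

\begin{proof}
The curves of $H$ cut the bottom of $J$ into subsurfaces, and one of
these, $X$, has $\chi(X) < 0$.  By symmetry assume that $X \subset V$.
If $J$ contains the slab of weight two, cut $V$ along an essential
disk in that slab, discard any solid torus that results, and call the
rest $V'$.  Otherwise set $V' = V$.

In either case $V'$ is a union of handlebodies of genus at least two.
It contains $X$, because $\pi_1(X)$ is nonabelian and injects into
$\pi_1(M(\varphi))$.  The surface $\bdy V' \cap J$ has Euler
characteristic zero and contains no disks, spheres or tori.  So it
consists of annuli.  If one of them joins the two ends of $J$ then we
are done.

If not, each cuts a solid torus from $J$.  Removing these leaves a
copy of $F \times I$ whose interior misses $\bdy V'$ and whose
boundary contains $X$.  This copy lies in $V'$, so a fibre can be
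isotoped into $V$, which is impossible.
\end{proof}

Choose such a curve in every gap.  Curves from consecutive gaps lie at
the two ends of a slab of weight one, so they are disjoint up to
isotopy.  Going once around the bundle gives a path of length at most
$N-2$ from a curve to its image.  This settles case~(b).

\subsection{A staircase that does not alternate}

In case~(a) let $(X_i)$ be the staircase for $V$ given by
Lemma~\ref{NormalForm}, so $X_{i+N} = \varphi(X_i)$.  Let $Y_i$ be the
closure of $F \setminus X_i$, and pick a component $c_i$ of
$\bdy X_i$.  If $X_i$ and $X_j$ are nested then
$d_\cc(c_i, c_j) \leq 1$.

Each step changes the Euler characteristic by one, in the direction
given by the inclusion.  As $\chi(X_N) = \chi(X_0)$, there are steps
in both directions.  So the number of peaks and valleys in a period is
positive and even.  If the staircase is not alternating then this
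number is at most $N-2$.  Each peak contains the nearest valley on
either side.  Hence the curves $c_i$ of the peaks and valleys alone
form a path, and $d_\cc(\varphi) \leq N-2$.

\subsection{An alternating staircase}

The peaks of $(Y_i)$ are the complements of the valleys of $(X_i)$.

\begin{claim}
\label{Shared}
In one of the staircases $(X_i)$ and $(Y_i)$ there is a peak whose two
neighbors contain, up to isotopy, a common curve.
\end{claim}

\begin{proof}
Suppose first that some step is a cap.  After exchanging $V$ and $W$
or reversing the indices, there is a peak of the form
$X_i = X_{i+1} \sqcup P'$, up to collars.  If a component of $X_{i-1}$
lies in $X_{i+1}$, take one of its boundary curves.  Otherwise
$X_{i-1} \subset P'$.  Then the part of the block over $P'$ meets only
the earlier door, and the rest meets only the later door.  Sliding the
two parts past each other frees a fibre from $V$, a contradiction.

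So assume that all steps are bands.  If $X_i$ is a peak then so is
$Y_{i+1}$, and $\chi(X_i) + \chi(Y_{i+1}) = \chi(F) - 1 \leq -3$.
After exchanging $V$ and $W$ if necessary, all peaks of $(X_i)$ have
Euler characteristic at most $-2$.  The valleys then have Euler
characteristic at most $-1$.

Among essential disks in $V$ choose one meeting the doors minimally.
Its arcs of intersection are essential in the doors, since otherwise a
boundary compression gives an essential disk with fewer arcs.  Let
$D'$ be a tip, lying in the block $X \times I$ with doors $X_\pm$.  We
may assume that $D'$ misses $X_+$ and meets $X_-$ in $\zeta$, which is
either empty or an essential arc.  The disk $D'$ is essential in the
block.  Indeed, a disk in the boundary of the block bounded by
$\bdy D'$ would either cut a disk from $X_-$ along $\zeta$ or, if
$\zeta$ is empty, lie in $H$.

The block is a compression body, obtained from $X_+ \times I$ by
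attaching a single one-handle.  Cutting it along $D'$ gives
compression bodies and handlebodies, none a ball, with total Euler
characteristic $\chi(X_+)$.  So the result is $X_+ \times I$, together
with a solid torus if $D'$ cuts one off.  We look for a component of
$X_- \setminus \zeta$ which is not a disk and which lies in
$X_+ \times I$.
\begin{itemize}
\item If there is no solid torus, such a component exists because
$\chi(X_- \setminus \zeta) \leq 0$.
\item If there is a solid torus and $\zeta$ is nonempty, then $\zeta$
separates its component of $X_-$.  Neither side is a disk, and one of
them lies in $X_+ \times I$.
\item If there is a solid torus and $\zeta$ is empty, take a component
of $X_-$ with negative Euler characteristic.  It is
$\pi_1$--injective, so it is not in the solid torus.
\end{itemize}
This component contains a curve.  That curve is homotopic, and hence
isotopic, into $X_+$.
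\end{proof}

Suppose, by symmetry, that the peak is $X_i$ and the curve is
$\gamma$.  Since $X_{i \pm 1} \subset X_{i \pm 2}$, the curve $\gamma$
is disjoint from both $c_{i-2}$ and $c_{i+2}$.  Choosing the $c_j$
equivariantly, and using $N \geq 4$, we find
$$d_\cc(\varphi) \leq d_\cc(c_{i-2}, c_{i+2}) +
d_\cc(c_{i+2}, c_{i-2+N}) \leq 2 + (N-4).$$
This completes the proof of Theorem~\ref{Upper}. \qed

\section{The examples and their graphic}
\label{Examples}

\subsection{Subsurfaces of the fibre}

Set $n = 2h$.  Form $F$ from a regular $2n$--gon by gluing opposite
sides.  The diameters through the midpoints of the sides give a set
$E = \{e_i : i \in \ZZ/n\}$ of curves.  The rotation $\rho$ through
the angle $\pi/n$ has $\rho(e_i) = e_{i+1}$.  For $e \in E$ let $e^*$
be the curve formed by the side that $e$ meets.  Working modulo two,
$e \cdot e^* = 1$, while $e \cdot f = 1$ and $e \cdot f^* = 0$ for
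$e \neq f$.  Hence $e^*$ is homologous to $\sum_{f \neq e} f$, and
$e^* \cdot f^* = 1$ for $e \neq f$.

For $S \subset E$ let $X(S)$ be a regular neighborhood of the union of
the center of the polygon and the curves in $S$.  Choose these so that
$\rho(X(S)) = X(\rho(S))$, and so that $X(S)$ lies in the interior of
$X(S')$ when $S \subsetneq S'$.  Let $Y(S)$ be the closure of
$F \setminus X(S)$.  It is a regular neighborhood of the union of the
vertex of the polygon and the curves $e^*$, for $e \notin S$.  Note
that $X(\emptyset)$ and $Y(E)$ are disks.

\begin{lemma}
\label{Boundaries}
Let $S$ be a nonempty proper subset of $E$ and let $c$ be a component
of $\bdy X(S)$.  Then $c$ meets $e$ essentially for each $e \notin S$,
and meets $e^*$ essentially for each $e \in S$.  So $c$ is isotopic
into $X(S')$ only if $S \subset S'$, and into $Y(S')$ only if
$S' \subset S$.
\end{lemma}

\begin{proof}
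If $|S|$ is odd, the mod two intersection form on $X(S)$ has radical
spanned by $\sum_{f \in S} f$.  So $X(S)$ has two boundary components,
each representing this class.  The class has odd intersection with
each of the listed curves.

If $|S|$ is even the form is nondegenerate, so $c = \bdy X(S)$
separates.  Each listed curve has odd intersection both with a curve
in $X(S)$ and with a curve in $Y(S)$.  So it cannot be isotoped off
$c$.
\end{proof}

\begin{lemma}
\label{NoCommon}
Suppose that $a, b \in E \setminus S$ are distinct.  Then no curve is
isotopic into both $X(S \cup \{a\})$ and $Y(S \cup \{b\})$.
\end{lemma}

\begin{proof}
Such a curve is isotopic into the pair of pants
$X(S \cup \{a\}) \cap Y(S)$.  So it is parallel to a boundary
component of $X(S)$ or of $X(S \cup \{a\})$.  By
Lemma~\ref{Boundaries} it meets $b$ essentially, although $b$ misses
$Y(S \cup \{b\})$.
\end{proof}

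Rename the elements of $E$ as $p, q_1, \ldots, q_{n-1}$, where
$$p = e_0, \qquad q_{2i-1} = e_{-i}, \qquad q_{2i} = e_i.$$
Set $Q_j = \{q_1, \ldots, q_j\}$, with $Q_0$ empty, and
$Q_j^+ = Q_j \cup \{p\}$.  For $1 \leq j \leq n-1$ define
$$B_j = X(Q_j^+) \cap Y(Q_{j-1}),$$
with the complementary disk filled in when $j$ is $1$ or $n-1$.  Then
$B_1$ and $B_{n-1}$ are one-holed tori.  The other $B_j$ are
four-holed spheres or two-holed tori.  A curve misses $B_j$ exactly
when it is isotopic into $X(Q_{j-1})$ or into $Y(Q_j^+)$.  Also
$B_1 = X(\{p, q_1\})$ and $\rho(B_1) = X(\{p, q_2\})$.

\begin{lemma}
\label{Bricks}
\mbox{}
\begin{enumerate}
\item Any two of the $B_j$ overlap, and $B_2$ overlaps $\rho(B_1)$.
\item No curve misses all of $B_1, B_3, \ldots, B_{n-1}$.
\item A curve missing $B_{n-1}$ and all of
$B_{n-2}, B_{n-4}, \ldots, B_2$ cuts both $B_1$ and $\rho(B_1)$.
\end{enumerate}
\end{lemma}

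\begin{proof}
If $i < j$ then Lemma~\ref{Boundaries} shows that $\bdy X(Q_i^+)$ cuts
$B_j$ and that $\bdy X(Q_{j-1})$ cuts $B_i$.  Likewise
$\bdy X(\{p, q_2\})$ cuts $B_2$ and $\bdy X(Q_1)$ cuts $\rho(B_1)$.
This gives~(1).

By Lemma~\ref{NoCommon}, no curve lies in both $X(Q_{j+1})$ and
$Y(Q_j^+)$.  A curve missing $B_1$ lies in $Y(Q_1^+)$.  If it lies in
$Y(Q_j^+)$ and misses $B_{j+2}$, then it must lie in $Y(Q_{j+2}^+)$.
So a curve as in~(2) would lie in the disk $Y(E)$.

Similarly a curve missing $B_{n-1}$ lies in $X(Q_{n-1})$.  If it lies
in $X(Q_{j+1})$ and misses $B_j$, then it must lie in $X(Q_{j-1})$.
So a curve as in~(3) lies in $X(Q_1)$ and is isotopic to $q_1$.  It
meets $p$ essentially, and $p$ lies in both $B_1$ and $\rho(B_1)$.
\end{proof}

\subsection{The monodromy}

For each $j$ choose a diffeomorphism $\psi_j$, supported in
$X(Q_j^+) \cap Y(Q_{j-1})$, which represents a high power of a
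pseudo-Anosov class on $B_j$.  By (P4) we may arrange that
\begin{equation}
\label{Large}
d_{B_j}(\bdy B, \psi_j(\bdy B')) \geq 10C
\end{equation}
whenever $B$ and $B'$ overlap $B_j$ and belong to the finite list
$B_1, \ldots, B_{n-1}$, $\rho(B_1)$, $\rho^{-1}(B_2)$.  Fix
$k \geq 0$ and define
$$\psi = \psi_1 \psi_3 \cdots \psi_{n-1} \,
\psi_{n-2} \psi_{n-4} \cdots \psi_2,
\qquad \varphi = \psi^k \rho.$$

\subsection{The graphic}

Give each $e \in E$ a piecewise linear height
$y_e : [0,1] \to [0,n]$, as follows.  On $[0, 1/2]$ set
$$y_{q_j}(\theta) = j + (-1)^{j+1} \theta/2,$$
and let $y_p$ run at constant speed from $0$ up to $n$ and back, $k$
times.  On $[1/2, 1]$:
\begin{itemize}
\item $y_p$ rises to $1$,
\item $y_{q_j}$ rises to $j+2$ if $j < n-1$ is odd,
\item $y_{q_j}$ falls to $j-2$ if $j$ is even, and
\item $y_{q_{n-1}}$ rises to $n$ and then falls to $n-2$.
\end{itemize}
Then $y_{\rho(e)}(1) = y_e(0)$ for all $e$.  So the graphs close up to
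form an immersed circle $\Lambda$ in $\RR/\ZZ \times [0,n]$.  It has
$k+1$ local minima, all at height $0$, and $k+1$ local maxima, all at
height $n$.

Call a double point of $\Lambda$ {\em parallel} if its two strands
have slopes of the same sign.  These occur only in $[0, 1/2]$.  In
each of its $k$ {\em rounds}, $p$ makes parallel crossings with
$q_1, q_3, \ldots, q_{n-1}$ on the way up and with
$q_{n-2}, \ldots, q_2$ on the way down.  Label a parallel crossing
with $q_j$ by $\psi_j$.  Let $\Phi_\theta$ be the product, from left
to right, of the labels occurring before $\theta$.  Thus $\Phi_0$ is
the identity and $\Phi_1 = \psi^k$.  For $0 < t < n$ and
$(\theta, t) \notin \Lambda$ set
$$S(\theta, t) = \{ e : y_e(\theta) < t \}, \qquad
Z(\theta, t) = \Phi_\theta(X(S(\theta, t))).$$

Directly above or below a crossing labelled $\psi_j$, the set
$S(\theta, t)$ contains $Q_j^+$ or is contained in $Q_{j-1}$.  So
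$\psi_j$ preserves $X(S(\theta, t))$.  It follows that $Z(\theta, t)$
is locally constant off $\Lambda$.  Also
$Z(1,t) = \varphi(Z(0,t))$.  So the subsurfaces met along the
horizontal line at height $t$ form a staircase.  Let
$V_t \subset M(\varphi)$ be the resulting submanifold.

\begin{claim}
\label{IsHeegaard}
The surfaces $\bdy V_t$, for $0 < t < n$, are isotopic Heegaard
splittings of genus $k+2$.
\end{claim}

\begin{proof}
As $t$ increases, the staircase changes only at the double points of
$\Lambda$.  At a parallel crossing the middle term of a monotone
triple is replaced.  The two staircases are both isotopic to the one
with this term deleted.

Near any other crossing $\Phi_\theta$ is constant.  After undoing it,
the change is from
$$X(S \cup \{a\}) \supset X(S) \subset X(S \cup \{b\})$$
to
$$X(S \cup \{a\}) \subset X(S \cup \{a,b\}) \supset X(S \cup \{b\}).$$
The bands about $a$ and $b$ are disjoint.  So this change is the
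isotopy which slides the end of one past the start of the other.

For $t$ near $0$ the staircase alternates, $k+1$ times, between the
disk $X(\emptyset)$ and that disk with a band attached.  Hence $V_t$
is a solid torus with $k+1$ one-handles.  For $t$ near $n$ the
complement of $V_t$ has the same description, with $Y(E)$ as the disk.
\end{proof}

\begin{remark}
\label{GenusTwo}
When $k = 0$ we recover the genus two splitting of $M(\rho)$ described
in~\cite{Johnson}.  It is strongly irreducible, since a weakly
reducible splitting of genus two is reducible, and so would be
stabilized.  Schleimer~\cite[Section~2]{Schleimer} shows that every
curve meets its image under $\rho$ essentially.  So
$d_\cc(\rho) = 2$, and the bound of~\cite{BS} is sharp in genus two
for every $h$.
\end{remark}

Assume from now on that $k \geq 1$.  Let $t_0 \in (7/4, 2)$ be the
height of the last crossing labelled $\psi_2$.  At this height the
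sets $S(\theta, t_0)$ are, in order,
$$\{p, q_1\}, \ \{q_1\}, \ \{p, q_1\}, \ \ldots, \ \{q_1\}, \
\{p, q_1, q_2\}, \ \{p, q_2\},$$
where $\{q_1\}$ appears $k$ times.  The last set is the image of the
first under $\rho$.  Its term lies in the middle of a decreasing
triple, so we delete it.  As $\psi_j$ fixes $X(Q_1)$ for $j \geq 2$,
what remains is the essential alternating staircase
\begin{equation}
\label{Stairs}
A_1 \subset T_1 \supset A_2 \subset \cdots \supset A_k \subset T_k
\supset A_{k+1} = \varphi(A_1),
\end{equation}
where
$$A_i = \psi^i(X(Q_1)) \ \ (i \leq k), \qquad
T_i = \psi^i(B_1) \ \ (i < k), \qquad T_k = \psi^k(X(Q_2^+)).$$
Extend the indices by periodicity.  Let $V$ be the handlebody given
by~\eqref{Stairs}, let $W$ be its complement, and let $H = \bdy V$.

\section{Proof of sharpness}
\label{ProvingSharp}

\begin{theorem}
\label{Sharp}
For all $h \geq 2$ and $g \geq 3$ there is a pseudo-Anosov map
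$\varphi$ of the surface of genus $h$ such that $M(\varphi)$ has a
strongly irreducible splitting of genus $g$ and
$d_\cc(\varphi) = 2g-4$.
\end{theorem}

Take $k = g-2$, and take $\varphi$ and $H$ as above.  By
Claim~\ref{IsHeegaard}, $H$ is a splitting of genus $g$.

\subsection{The translation distance}

Write $\psi^k = f_1 \cdots f_m$, where $m = k(n-1)$ and each $f_i$ is
one of the $\psi_j$, in the order given.  If $f_i = \psi_j$ set
$R_i = f_1 \cdots f_{i-1}(B_j)$.  Extend to all $i \in \ZZ$ by
$R_{i+m} = \varphi(R_i)$.  The sequence $(R_i)$ is divided into rounds
of length $n-1$.  Since $\psi_j$ preserves $B_j$,
Lemma~\ref{Bricks}(1) and~\eqref{Large} show that consecutive terms
overlap and that
$$d_{R_i}(\bdy R_{i-1}, \bdy R_{i+1}) \geq 10C
\quad \mbox{for all } i.$$

\begin{lemma}
\label{Chain}
For any curve $v$, the indices $i$ such that $v$ misses $R_i$ form an
interval.  Suppose that $j < i < l$, that $v$ misses $R_j$, that $w$
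misses $R_l$, and that both cut $R_i$.  Then $d_{R_i}(v,w) \geq 8C$.
\end{lemma}

\begin{proof}
Suppose that $v$ misses $R_{i-1}$ and cuts $R_i$.  Then
$d_{R_i}(v, \bdy R_{i-1}) \leq C$ by (P1).  Whenever this inequality
holds we have $d_{R_i}(v, \bdy R_{i+1}) > C$.  So $v$ cuts $R_{i+1}$,
by (P1), and $d_{R_{i+1}}(v, \bdy R_i) \leq C$, by (P2).  By induction
$v$ cuts all later terms, and the inequality holds in each.  The same
argument works with the order reversed.  Both statements follow.
\end{proof}

Call $R_i$ {\em marked} if $f_i$ is $\psi_1$ or $\psi_{n-1}$, and
extend the marking periodically.  There are two marked terms in each
round.

\begin{claim}
\label{Marks}
No curve misses two marked terms.
\end{claim}

\begin{proof}
If some curve did then, by Lemma~\ref{Chain} and periodicity, some
curve $v$ would miss all of $R_i, \ldots, R_l$, where $R_i$ and $R_l$
are consecutive marked terms and $1 \leq i \leq m$.  Set
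$u = (f_1 \cdots f_{i-1})^{-1}(v)$.  A curve missing $B_j$ is fixed by
$\psi_j$.  So, inductively, $u$ misses each of the untwisted
subsurfaces $B_j$ corresponding to $R_i, \ldots, R_l$, with
$\rho(B_1)$ in place of $B_1$ if $l = m+1$.  This contradicts part~(2)
or part~(3) of Lemma~\ref{Bricks}.
\end{proof}

\begin{claim}
\label{Distance}
The map $\varphi$ is pseudo-Anosov and $d_\cc(\varphi) = 2k$.
\end{claim}

\begin{proof}
Let $x = \bdy R_1$ and $r \geq 1$.  Then $x$ misses the marked term
$R_1$ and $\varphi^r(x)$ misses the marked term $R_{1+rm}$.  By
Claim~\ref{Marks} both curves cut each of the $2kr-1$ marked terms in
between.  By Lemma~\ref{Chain} and (P3), a geodesic from $x$ to
$\varphi^r(x)$ has an interior vertex missing each of these terms.
These vertices are distinct, again by Claim~\ref{Marks}.  Thus
$d_\cc(x, \varphi^r(x)) \geq 2kr$.  In particular $\varphi$ is neither
periodic nor reducible.

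For any curve $v$ we now have
$$r \cdot d_\cc(v, \varphi(v)) \geq d_\cc(v, \varphi^r(v)) \geq
2kr - 2 d_\cc(v,x).$$
Letting $r$ grow gives $d_\cc(\varphi) \geq 2k$.  The boundary curves
of the staircase~\eqref{Stairs} give the opposite inequality.
\end{proof}

\subsection{Disks in blocks}

It remains to prove that $H$ is strongly irreducible.  The next lemma
is related to Johnson's analysis of disks in ``almost
bundles''~\cite{Johnson} and to that of disks in $I$--bundles by Masur
and Schleimer~\cite{MS}.

\begin{lemma}
\label{TopBottom}
Let $Z$ be a compact, connected, orientable surface with boundary and
with $\chi(Z) < 0$.  Let $c \subset \bdy(Z \times I)$ be a simple
closed curve which is null-homotopic in $Z \times I$ and meets
$\bdy Z \times I$ in a nonempty collection of spanning arcs.  Suppose
that at most one arc of $c \cap (Z \times \bdy I)$ is inessential.
Then some essential arc of $c$ in the top and some essential arc of
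$c$ in the bottom are disjoint, up to isotopy in $Z$.
\end{lemma}

\begin{proof}
Assume that the inessential arc, if any, is in the bottom.  Give the
interior of $Z$ a complete hyperbolic metric of finite area and
straighten the essential arcs to geodesics.  No two top geodesics
cross, nor do two bottom geodesics.  The curve $c$ lifts to a closed
ideal polygon whose sides are alternately top and bottom.  An
inessential arc gives a side which degenerates to an ideal point $z$.
The set $\mathcal{B}$ of bottom geodesics is nonempty, as otherwise
the polygon would have just one nondegenerate side.

Choose a top geodesic $\alpha$ crossing $\mathcal{B}$ as few times as
possible.  Suppose, for a contradiction, that it crosses every member
of $\mathcal{B}$.  Let $\mathcal{L}$ be the finite, nonempty set of
lifts of $\alpha$ that cross sides of the polygon.  These are
disjoint.  So there are two disjoint open half-planes, each bounded by
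a member of $\mathcal{L}$ and meeting no member of $\mathcal{L}$.  One
of them, bounded by $\ell$ say, has an open interval $J$ at infinity
which does not contain $z$.

Some bottom side $\beta$ crosses $\ell$ and ends at a point $x \in J$.
The adjacent top side $\alpha'$ runs from $x$ to a point
$y \in \overline{J}$, since it cannot cross $\ell$.  If $y \in J$ then
the next bottom side $\beta'$ is nondegenerate.  It crosses a member
of $\mathcal{L}$, so it must cross $\ell$.

Now consider any lift of a member of $\mathcal{B}$ which crosses
$\alpha'$.  It has one endpoint in $J$, between $x$ and $y$.  It
crosses neither $\beta$ nor, if $y \in J$, $\beta'$.  So its other
endpoint lies outside $\overline{J}$, and it crosses $\ell$.  But
$\beta$ crosses $\ell$ and does not cross $\alpha'$.  Hence the image
of $\alpha'$ crosses $\mathcal{B}$ fewer times than $\alpha$ does,
contrary to the choice of $\alpha$.
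\end{proof}

\begin{lemma}
\label{Tips}
Suppose that $V'$ is given by an essential alternating staircase whose
peaks are connected and have negative Euler characteristic.  Let
$D \subset V'$ be an essential disk whose boundary meets the vertical
annuli minimally.  Then there is a peak $Z$, with neighbors $Z_\pm$,
and there are essential arcs $a_\pm \subset Z$ such that
\begin{itemize}
\item $a_-$ and $a_+$ are disjoint up to isotopy,
\item $a_\pm$ meets $Z_\pm$ in at most one arc, and
\item the rest of $a_\pm$ consists of arcs of $\bdy D$ in the face
between $Z$ and $Z_\pm$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ be the boundary of a tip of $D$, in the block $Z \times I$.
If $c$ missed $\bdy Z \times I$ then it would bound a disk in the top
or the bottom.  Since $\bdy Z_\pm$ is essential, this would show that
$\bdy D$ is either inessential or not in minimal position.  So $c$
meets $\bdy Z \times I$, in spanning arcs.

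At most one arc of $c \cap (Z \times \bdy I)$ meets a door.  The
others are essential arcs in faces, and so are essential in $Z$.  Now
apply Lemma~\ref{TopBottom}.
\end{proof}

When the lemma holds for $D$ and $Z$, we say that $D$ {\em turns} at
$Z$.  Suppose then that $R \subset Z$ is a subsurface with
$\bdy Z \subset \bdy R$, and that $v_\pm$ are components of
$\bdy Z_\pm$.  By (P1), applied at most three times:
\begin{itemize}
\item[(T1)] If both $v_-$ and $v_+$ cut $R$ then
$d_R(v_-, v_+) \leq 3C$.
\item[(T2)] If $R$ is the face between $Z$ and $Z_-$, and $v_+$ cuts
$R$, then some arc $b$ of $\bdy D \cap R$ has $d_R(b, v_+) \leq 3C$.
The same holds with the signs exchanged.
\end{itemize}
For (T2) take $b$ to be a component of $a_- \cap R$.  Either $a_-$ is
in minimal position with respect to $\bdy R$, or pushing its one arc
in $Z_-$ across a bigon moves it into $R$, disjointly from $b$ up to
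isotopy.  In both cases $d_R(b, a_-) \leq C$.

\subsection{Strong irreducibility}

Let $U_i$ and $K_i$ be the first and last terms of the $i$th round of
$(R_i)$.  So $U_i = \psi^{i-1}(B_1)$ and $K_i = \psi^i(B_2)$ for
$1 \leq i \leq k$.  Comparing with~\eqref{Stairs}, we have
$T_i = U_{i+1}$ for $1 \leq i < k$, while $K_k$ is the face of $H$
between $A_k$ and $T_k$.

Let $\alpha_i$ be the core of the annulus $A_i$ and let $\tau_i$ be a
component of $\bdy T_i$.  Then $\alpha_i$ misses $K_i$.  The curve
$\tau_i$ misses $U_{i+1}$ if $1 \leq i < k$, and $\tau_0$ misses
$K_0$.  By Lemma~\ref{Chain} and Claim~\ref{Marks}, a curve which
misses $U_i$ or $K_{i-1}$ must cut $K_i$, and a curve which misses
$K_{i+1}$ must cut $K_i$.  Hence $\tau_{i-1}$ and $\alpha_{i+1}$ both
cut $K_i$, for $1 \leq i \leq k$.

\begin{claim}
\label{Tight}
For $1 \leq i < k$, no disk in $V$ turns at $T_i$ and no disk in $W$
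turns at the complement of $A_i$.
\end{claim}

\begin{proof}
The curves $\alpha_i$ and $\alpha_{i+1}$ are nonseparating curves in
the one-holed torus $T_i = U_{i+1}$, so they cut it.  They miss the
earlier term $K_i$ and the later term $K_{i+1}$ respectively.  By
Lemma~\ref{Chain}, $d_{T_i}(\alpha_i, \alpha_{i+1}) \geq 8C$.  So (T1)
forbids a disk to turn at $T_i$.

The complement of $A_i$ contains $K_i$ and has its boundary in
$\bdy K_i$.  Its neighbors are the complements of $T_{i-1}$ and $T_i$.
The curve $\tau_{i-1}$ cuts $K_i$ and misses an earlier term.  The
curve $\tau_i = \bdy U_{i+1}$ cuts $K_i$, since consecutive terms
overlap, and misses a later term.  So
$d_{K_i}(\tau_{i-1}, \tau_i) \geq 8C$, and (T1) applies again.
\end{proof}

Suppose now that $D \subset V$ and $D' \subset W$ are disjoint
essential disks.  Put their boundaries in minimal position with
respect to the vertical annuli of $H$, keeping them disjoint.  By
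Lemma~\ref{Tips} and Claim~\ref{Tight}, $D$ turns at $T_k$ and $D'$
turns at the complement of $A_k$.  The face $K_k$ belongs to both of
these blocks.  By (T2) there are arcs $b \subset \bdy D \cap K_k$ and
$b' \subset \bdy D' \cap K_k$ with
$$d_{K_k}(b, \alpha_{k+1}) \leq 3C \quad \mbox{and} \quad
d_{K_k}(b', \tau_{k-1}) \leq 3C.$$
As $b$ and $b'$ are disjoint,
$d_{K_k}(\tau_{k-1}, \alpha_{k+1}) \leq 7C$.  But $\tau_{k-1}$ misses
a term before $K_k$ and $\alpha_{k+1}$ misses a term after it.  So
Lemma~\ref{Chain} says that this distance is at least $8C$.  The
contradiction shows that $H$ is strongly irreducible.  Together with
Claim~\ref{Distance} this proves Theorem~\ref{Sharp}. \qed

\begin{remark}
The same construction shows that the bound
$d_\cc(\varphi) \leq -\chi(G)$ for incompressible surfaces, in
Theorem~\ref{Quoted}(1), is sharp for every $h$ and every genus
$k+1 \geq 2$ of $G$.  Omit $\rho$ and take the monodromy to be
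$\psi^k$.  Use the staircase with $A_i = \psi^i(X(Q_1))$ and
$T_i = \psi^i(B_1)$ for all $i$.  It gives a connected separating
surface $G$ with $-\chi(G) = 2k$.  The proof of Claim~\ref{Distance}
gives $d_\cc(\psi^k) = 2k$.  The proof of Claim~\ref{Tight} now
applies to every block on both sides, so $G$ is incompressible by
Lemma~\ref{Tips}.
\end{remark}

\begin{question}
Which monodromies realize equality in Theorem~\ref{Upper}?
\end{question}

\begin{question}
Given $g \geq 3$ and $h \geq 2$, is every integer between $0$ and
$2g-4$ the translation distance of a bundle with fibre genus $h$ and a
strongly irreducible splitting of genus $g$?
\end{question}

\end{document}
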